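\documentclass[11pt,letterpaper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\Ot}{\tilde O}
\newcommand{\per}{\operatorname{per}}
\newcommand{\fA}{\mathtt{A}}
\newcommand{\fB}{\mathtt{B}}
\newcommand{\fC}{\mathtt{C}}
\newcommand{\fD}{\mathtt{D}}
\newcommand{\mk}[1]{\langle #1\rangle}
\newcommand{\Ext}{\mathtt{Extract}}
\newcommand{\stmt}[1]{\paragraph*{\textbf{Statement of #1.}}}
\newcommand{\prf}{\paragraph*{\textbf{Proof}}}
\newcommand{\done}{\hfill$\Box$}

\title{On the Complexity of Testing Unique Decipherability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we are given a set $X$ of $k$ words, of total length $n$, and must decide whether $X$ is a \emph{code}, that is, whether no string can be written in two ways as a concatenation of words of $X$. The classic test of Sardinas and Patterson can be implemented in $O(nk)$ time. This bound dates from 1982, and it has long been asked whether it can be improved, possibly to linear time.

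We show that it can be improved, and give a conditional limit on how far. First, we reduce NFA acceptance to the problem. A linear-time test would simulate any NFA on long inputs at a cost per letter proportional to its number of \emph{states}, however many transitions it has. A test running in $O(n^{4/3-\epsilon})$ time would detect 4-cliques in $N$-vertex graphs in $O(N^{4-3\epsilon})$ time. Both statements hold for binary words. Second, we give a deterministic test running in $\Ot(n^{4/3})$ time, which does not use fast matrix multiplication. Under the combinatorial 4-Clique hypothesis, $4/3$ is therefore the exact exponent of the problem for combinatorial algorithms.
\end{abstract}

\section{Introduction}

Unique decipherability is the property that allows a message to be recovered from the concatenation of its codewords. A set of words having this property is called a \emph{code} \cite{BPR}. The set $\{0,01,11\}$ is a code, although one of its words is a prefix of another, whereas $\{0,01,10\}$ is not, since $0\cdot 10=01\cdot 0$. Telling the two situations apart is one of the oldest algorithmic problems on strings. Sardinas and Patterson \cite{SP} gave a decision procedure in 1953. For $k$ words of total length $n$, Rodeh \cite{Rodeh} implemented it in $O(nk)$ time with suffix trees, and the same bound was obtained by Apostolico and Giancarlo \cite{AG} and by Hoffmann \cite{Hoffmann}. Whether one can do better, and in particular whether linear time is possible, is a question that goes back to those years \cite{Galil}.

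These algorithms search a graph with $O(n)$ vertices, which has an edge for each occurrence of a codeword inside a codeword. As there are only $O(\sqrt n)$ distinct word lengths, a careful search takes $O(n^{3/2})$ time (see Section~\ref{sec:dangling}), and the graph can indeed have $\Theta(n^{3/2})$ edges. We know of no smaller bound in terms of $n$, and of no earlier evidence against linear time. Conditional quadratic lower bounds are known for the more general problem of testing whether an NFA is unambiguous \cite{Drabik}, but by the bound just mentioned they cannot carry over to finite sets of words.

The closest problem whose complexity is understood is \emph{Word Break}, which asks whether a given string is a concatenation of words from a dictionary. Bringmann, Gr{\o}nlund and Larsen \cite{BGL} solved it in $\Ot(n^{4/3})$ time, and proved a matching conditional lower bound for combinatorial algorithms. Neither result applies directly to codes. Their algorithm sweeps the string from left to right and treats many positions at once. The Sardinas--Patterson graph has cycles, so its vertices may be discovered one at a time and in no predictable order. Their hard dictionaries, in turn, need not be codes, whatever the answer to the instance that they encode.

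\medskip

Can the graph be searched without looking at all its edges? And does the absence of double factorizations, which is a strong constraint, make the problem easier than Word Break? In this paper we answer the first question positively and give evidence that the answer to the second is negative. Our contributions are the following.

\begin{enumerate}
\item[(1)] Given an NFA with $q$ states and $O(q^2)$ transitions, and a string of length $O(q^2)$, we construct a set of binary words of total length $O(q^3)$ that is a code if and only if the NFA rejects the string. Theorem~\ref{th:reduction} gives the statement for all values of the parameters.
\item[(2)] We deduce that a test running in $O(n^c)$ time detects 4-cliques in $N$-vertex graphs in $O(N^{3c})$ time.
\item[(3)] We give a deterministic test that runs in $\Ot(n^{4/3})$ time over any ordered alphabet, and returns a double factorization when there is one (Theorem~\ref{th:main}).
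\end{enumerate}

The \emph{combinatorial 4-Clique hypothesis} states that no combinatorial algorithm detects 4-cliques in $O(N^{4-\epsilon})$ time, for any $\epsilon>0$. As in \cite{BGL}, the informal term ``combinatorial'' excludes fast matrix multiplication but allows fast polynomial arithmetic. Our test is combinatorial in this sense. Under the hypothesis, therefore, (2) and (3) determine the exponent of the problem for such algorithms, and rule out linear time. For unrestricted algorithms we do not claim that $4/3$ is optimal. There, (1) shows that a linear-time test would simulate dense NFAs in $O(q)$ time per letter, against $O(q^2)$ for the textbook method.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:dangling} presents the graph to be searched. Section~\ref{sec:lower} contains the reduction. The test occupies Section~\ref{sec:upper}: Subsection~\ref{sec:grouping} packs all but $\Ot(n^{4/3})$ of the occurrences into structured matrices, and Subsection~\ref{sec:searching} shows how to search through such matrices in an arbitrary order. All proofs are collected in the appendix.

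\section{Notation}\label{sec:notation}

Positions in a string $T$ are numbered from $0$. We write $T[i,j)$ for the factor $T[i]\cdots T[j-1]$, and $\varepsilon$ for the empty string. Two strings are \emph{comparable} if one is a prefix of the other. An integer $p$ with $1\le p\le|x|$ is a \emph{period} of $x$ if $x[i]=x[i+p]$ whenever both letters exist, and $\per(x)$ is the smallest period. By the theorem of Fine and Wilf \cite{FW}, a string of length at least $p+p'$ with periods $p$ and $p'$ also has period $\gcd(p,p')$.

The input is a set $X=\{x_1,\dots,x_k\}$ of nonempty strings, called \emph{words}, and $n=\sum_r|x_r|$. The set is a \emph{code} if distinct sequences of words have distinct concatenations. We work on a RAM with $\Theta(\log n)$-bit cells, in which two letters are compared in constant time. The notation $\Ot$ hides polylogarithmic factors.

An NFA is a tuple $\mathcal A=(Q,s,E,F)$, where $Q$ is the set of states, $s$ is the initial state, $F$ is the set of final states, and $E$ is a set of transitions $(u,\sigma,v)$, with $u,v\in Q$ and $\sigma$ a letter.

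We use two standard tools. The first is the automaton of Aho and Corasick \cite{AC}. It consists of the trie of a set of words, with a \emph{failure link} from each non-root node to its longest proper suffix that is also a node. For words of total length at most $n$ it is built in $O(n\log n)$ time, and it lists their $occ$ occurrences in a string of length $O(n)$ in $O(n\log n+occ)$ time. The second is fast arithmetic over a prime field $\mathbb F_\pi$. Polynomials of degree $d$ can be multiplied, and power series with nonzero constant term inverted to order $d$, with $\Ot(d)$ field operations \cite{GG}. Given distinct nonzero $\lambda_1,\dots,\lambda_d$ and arbitrary $\mu_0,\dots,\mu_{d-1}$, the \emph{transposed Vandermonde system}
\[
\sum_{h=1}^{d}\nu_h\lambda_h^{\,r}=\mu_r\qquad(0\le r<d)
\]
has a unique solution, which can be found with $\Ot(d)$ field operations \cite{KL}. All these algorithms are deterministic.

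\section{Dangling suffixes}\label{sec:dangling}

This section recalls the criterion of Sardinas and Patterson and isolates the part of it that is expensive to check. Imagine building two factorizations of the same string, always extending the one that is behind. The only thing to remember is the \emph{dangling suffix} by which the other is ahead.

\begin{definition}
The vertices of the directed graph $\mathcal S(X)$ are the suffixes of the words of $X$, including $\varepsilon$. A nonempty vertex $\alpha$ has:
\begin{enumerate}
\item an \emph{inner edge} to $\beta$, if $\alpha=x\beta$ for some $x\in X$;
\item an \emph{outer edge} to $\beta\ne\varepsilon$, if $\alpha\beta\in X$.
\end{enumerate}
A vertex $\alpha\ne\varepsilon$ is \emph{initial} if $x\alpha\in X$ for some $x\in X$.
\end{definition}

Thus the edges leaving $\alpha$ correspond to the words comparable with $\alpha$. The appendix includes the short proof of the criterion.

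\begin{lemma}\label{lem:SP}\cite{SP}
The set $X$ is a code if and only if $\varepsilon$ is not reachable in $\mathcal S(X)$ from an initial vertex.
\end{lemma}

An algorithm represents suffixes by positions. Let $T=x_1\$x_2\$\cdots x_k\$$, where $\$$ is a new letter, so that $|T|\le2n$. Let $b_r$ be the position at which the displayed copy of $x_r$ begins. For a position $i$, let $\alpha(i)$ be the longest factor that starts at $i$ and does not contain $\$$.

\begin{definition}
The vertices of the directed graph $\mathcal G(X)$ are the positions of $T$. There is an \emph{inner edge} $(i,j)$ whenever $T[i,j)\in X$, and an \emph{outer edge} $(i,\,b_r+|\alpha(i)|)$ whenever $\alpha(i)$ is a nonempty proper prefix of $x_r$. The position $b_r+|x|$ is \emph{initial} whenever $x\in X$ is a proper prefix of $x_r$.
\end{definition}

\begin{corollary}\label{cor:positions}
The set $X$ is a code if and only if no position holding $\$$ is reachable in $\mathcal G(X)$ from an initial position.
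\end{corollary}

Outer edges can be numerous, but they are easy to handle. The words beginning with a given string form an interval in lexicographic order, and a search needs to scan that interval only once, however many positions refer to it.

\begin{lemma}\label{lem:outer}
In $O(n\log n)$ time we can find the initial positions, build a family of lists of total length $O(n)$, and assign at most one list to each position $i$, so that the outer edges leaving $i$ lead exactly to the members of its list.
\end{lemma}

We are left with the inner edges. A position has at most one for each word length, and there are at most $\sqrt{2n}$ distinct lengths. This gives the $O(n^{3/2})$ bound mentioned in the introduction. The count is tight even for codes: take the words $a(ba)^h$ with $h\in\{1,2,\dots,r\}\cup\{r^2\}$. A concatenation of these words must be cut exactly at the factors $aa$, their total length is $\Theta(r^2)$, and the longest contains $\Theta(r^3)$ occurrences of the others.

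\section{Simulating Automata with Codes}\label{sec:lower}

We now build a set of words whose double factorizations describe the accepting runs of an NFA on a given string $w$. One factorization spells out $w$, and the other follows the transitions. As in the lower bounds for Word Break \cite{BGL,BGKL}, a number is remembered by the place at which a factorization cuts a block of equal letters.

The difficulty is that two runs of the NFA on \emph{any} string may already give a double factorization, whether or not $w$ is accepted. We prevent this by writing the current state into the string after each step. The factorization that spells $w$ must then cross this state letter without forgetting its position $t$ in $w$, and a long word for each pair of a position and a state would cost too much. We therefore split $t$ into two parts, and let each factorization carry one of them across.

Let $\mathcal A=(Q,s,E,F)$ with $Q=\{1,\dots,q\}$, let $w=w_0\cdots w_{L-1}$, and put $M=q+1$. For $0\le t\le L$, write
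\[
t=i_t\,q+(j_t-1),\qquad 1\le j_t\le q.
\]
Besides the letters of $\mathcal A$ and $w$, we use four \emph{fillers} $\fA,\fB,\fC,\fD$, two delimiters $\triangleright$ and $\triangleleft$, a letter $[u]$ for each $u\in Q$, and a letter $\mk i$ for each $0\le i\le\lfloor L/q\rfloor$.

\begin{definition}\label{def:reduction}
The set $X(\mathcal A,w)$ consists of the following words:
\begin{align*}
S&=\triangleright\,\fA^{s},\qquad S'=\triangleright\,\fA^{M}\mk{i_0}\,\fB^{j_0},\\
U_{i,u}&=\fA^{M-u}\mk i\,\fB^{M}[u]\,\fC^{M}\mk i\,\fD^{u}&&(0\le i\le\lfloor L/q\rfloor,\ u\in Q),\\
V_{j,u}&=\fB^{M-j}[u]\,\fC^{j}&&(1\le j\le q,\ u\in Q),\\
W_t&=\fC^{M-j_t}\mk{i_t}\,\fD^{M}w_t\,\fA^{M}\mk{i_{t+1}}\,\fB^{j_{t+1}}&&(0\le t<L),\\
W_L&=\fC^{M-j_L}\mk{i_L}\,\fD^{M}\triangleleft,\\
J_{u,\sigma,v}&=\fD^{M-u}\sigma\,\fA^{v}&&((u,\sigma,v)\in E),\\
H_u&=\fD^{M-u}\triangleleft&&(u\in F).
\end{align*}
\end{definition}

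An accepting run $u_0,u_1,\dots,u_L$ on $w$ gives the identity
\[
S'\,V_{j_0,u_0}W_0\,V_{j_1,u_1}W_1\cdots V_{j_L,u_L}W_L
\;=\;
S\,U_{i_0,u_0}J_{u_0,w_0,u_1}\,U_{i_1,u_1}\cdots U_{i_L,u_L}H_{u_L}.
\]
Here the words $V$ carry $j_t$ across the state letter, and the words $U$ carry $i_t$. The next lemma states that without an accepting run there is no identity at all.

\begin{lemma}\label{lem:reduction}
The set $X(\mathcal A,w)$ is a code if and only if $\mathcal A$ rejects $w$.
\end{lemma}

Each word contains at most three letters that are not fillers, so passing to a binary alphabet costs little.

\begin{theorem}\label{th:reduction}
Let $\mathcal A$ be an NFA with $q$ states and $m$ transitions, let $w$ be a string, and put $h=|w|+m+q^2$. In $O(h(q+\log h))$ time we can construct a set of $O(h)$ binary words, each of length $O(q+\log h)$, which is a code if and only if $\mathcal A$ rejects $w$.
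\end{theorem}

Cliques can be detected by an NFA in a known way \cite{BGL,BGKL}, which we repeat in the appendix. This yields:

\begin{corollary}\label{cor:lower}
Suppose that, for some $c\ge1$, sets of binary words can be tested for unique decipherability in $O(n^c)$ time. Then:
\begin{enumerate}
\item acceptance of a string of length $O(q^2)$ by an NFA with $q$ states and $O(q^2)$ transitions can be decided in $O(q^{3c})$ time;
\item a 4-clique in a graph with $N$ vertices can be detected in $O(N^{3c})$ time.
\end{enumerate}
In particular, under the combinatorial 4-Clique hypothesis, a combinatorial test has $c\ge4/3$.
\end{corollary}

\section{Testing codes in $\Ot(n^{4/3})$ time}\label{sec:upper}

In this section we match the bound of Corollary~\ref{cor:lower}. Put $\tau=\lceil n^{1/3}\rceil$. Our aim is to search $\mathcal G(X)$ in $\Ot(\tau)$ amortized time per position, in two steps:

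\begin{enumerate}
\item We show that all but $\Ot(n\tau)$ inner edges are the entries of a few matrices, each of which can be multiplied by a vector in $\Ot(\tau^2)$ time.
\item We turn such a multiplication algorithm into a data structure that finds the \emph{new} neighbors of a single vertex, without paying for those that it has already reported.
\end{enumerate}

\subsection{Grouping the occurrences}\label{sec:grouping}

Short words have few occurrences because they have few distinct lengths. Long words are few in number, and each of them can occur often only if it has a small period. This is the usual dichotomy between periodic and aperiodic patterns, with a threshold that decreases as the length grows.

\begin{definition}
The \emph{scale} of $x\in X$ is the power of two $\ell$ such that $\ell\le|x|<2\ell$. A word $x$ of scale $\ell$ is \emph{periodic} if $\ell>\tau$ and $\per(x)\le\tau^2/(4\ell)$. Otherwise it is \emph{plain}.
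\end{definition}

\begin{lemma}\label{lem:plain}
The plain words have $O(n\tau\log n)$ occurrences in $T$, and these can be listed in $O(n\tau\log n)$ time.
\end{lemma}

Since periods are at least $1$, the scale of a periodic word satisfies
\begin{equation}\label{eq:scale}
\tau<\ell\le\tau^2/4.
\end{equation}
Occurrences of periodic words of scale $\ell$ that start close to each other lie in a common stretch of $T$ with a small period $p$. Inside this stretch, whether $(i,j)$ is an edge depends only on $i\bmod p$ and on $j-i$. A product with the adjacency matrix thus amounts to $p$ convolutions of length $O(\ell)$, and $p\ell\le\tau^2$.

\begin{lemma}\label{lem:matrices}
Let $\ell$ be the scale of some periodic word. In $\Ot(n\tau)$ time we can build representations of $O(n/\ell)$ matrices with entries in $\{0,1\}$, whose rows and columns are indexed by intervals of at most $3\ell$ integers, such that:
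\begin{enumerate}
\item the row intervals are pairwise disjoint;
\item some matrix has a $1$ in row $i$ and column $j$ if and only if $T[i,j)$ is a periodic word of scale $\ell$;
\item each entry can be read in constant time, together with the corresponding word if the entry is $1$;
\item for every prime $\pi\le6\ell$, each matrix can be multiplied by a column vector over $\mathbb F_\pi$ in $\Ot(\tau^2)$ time.
\end{enumerate}
\end{lemma}

\subsection{Searching the graph}\label{sec:searching}

If we knew in advance which rows of a matrix are reachable, one product would give all their neighbors. The search, however, may need the neighbors of one row in order to discover the next, and a product for each row is too expensive.

Let $A$ be a $0/1$ matrix with at most $d$ rows, and with columns numbered $0,\dots,d-1$ (we add zero columns if necessary). Let $N(i)=\{j\mid A_{ij}=1\}$. We maintain a set $Z$, which initially contains all columns, under the following operation:
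\[
\Ext(i):\quad\text{return } N(i)\cap Z\text{ and delete these columns from }Z.
\]
The answer to an operation will be recovered from linear measurements, since those can be computed for all rows at once. Fix a prime $\pi$ with $d<\pi\le2d$, and let $D=\lceil\log_2d\rceil$.

\begin{definition}
For $0\le b\le D$, the \emph{$b$-label} of column $j$ is $\lambda_b(j)=\lfloor j/2^b\rfloor+1$. The \emph{$c$-sketch} of a set $Y$ of columns consists of the values
\[
\mu_{b,r}(Y)=\sum_{j\in Y}\lambda_b(j)^r\in\mathbb F_\pi\qquad(0\le b\le D,\ \ 0\le r<2c).
\]
\end{definition}

Sketches are additive over disjoint unions, and $\mu_{0,0}(Y)$ determines $|Y|$ because $\pi>d$. A small set can be recovered from its sketch by Prony's method. To avoid finding roots of polynomials we refine the set one bit at a time, a device also used for sparse convolution by Bringmann, Fischer and Nakos \cite{BFN}.

\begin{lemma}\label{lem:sketch}
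Let $Y$ be a set of columns.
\begin{enumerate}
\item Given $Y$, its $c$-sketch can be computed in $\Ot(|Y|+c)$ time.
\item If $|Y|\le c$, then $Y$ can be computed from its $c$-sketch in $\Ot(c)$ time.
\end{enumerate}
\end{lemma}

Assume that $d\ge\tau$, and let $c_{\max}$ be the smallest power of two that is at least $d/\tau$. We keep one \emph{table} for each power of two $c\le c_{\max}$. Table $c$ stores the $c$-sketch of $N(i)\cap Z_c$ for every row $i$, where $Z_c$ is the value that $Z$ had when the table was last built. It also stores the list $R_c=Z_c\setminus Z$, and it is rebuilt as soon as $|R_c|\ge c\tau$.

A table with a large $c$ is expensive to build, and so we let it become far out of date. Correcting one of its rows then takes $\Ot(c\tau)$ time. We can afford this, because Algorithm~\ref{alg:extract} decodes a row of table $c$ only when it is about to delete more than $c/2$ columns.

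\begin{algorithm}[ht]
\caption{$\Ext(i)$}\label{alg:extract}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A row $i$.}
\Output{The set $Y=N(i)\cap Z$, which is deleted from $Z$.}
\BlankLine
$y\leftarrow|N(i)\cap Z_1|-|N(i)\cap R_1|$\;\label{ln:count}
\lIf{$y=0$}{\Return $\emptyset$}
\eIf{$y>c_{\max}$}{
  find $Y$ by scanning all columns\;
}{
  $c\leftarrow$ the smallest power of two that is at least $y$\;
  find $N(i)\cap R_c$ by scanning $R_c$, and compute its $c$-sketch\;
  subtract it from the stored sketch of $N(i)\cap Z_c$, and decode $Y$ from the difference\;
}
delete $Y$ from $Z$, and append it to every list $R_c$\;
rebuild every table $c$ with $|R_c|\ge c\tau$\;
\Return $Y$\;
\end{algorithm}

\begin{lemma}\label{lem:extract}
Let $\tau\le d\le\tau^2$. Suppose that each entry of $A$ can be read in constant time, and that $A$ can be multiplied by a column vector over $\mathbb F_\pi$ in $\Ot(\tau^2)$ time. Then any sequence of at most $d$ operations $\Ext$ can be executed on-line in $\Ot(d\tau)$ total time, including initialization.
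\end{lemma}

By (\ref{eq:scale}), the lemma applies with $d=3\ell$ to every matrix of Lemma~\ref{lem:matrices}. Algorithm~\ref{alg:test} assembles the complete test.

\begin{algorithm}[ht]
\caption{Unique decipherability}\label{alg:test}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A finite set $X$ of nonempty words.}
\Output{Whether $X$ is a code.}
\BlankLine
build the lists of Lemmas~\ref{lem:outer} and~\ref{lem:plain}, and the matrices of Lemma~\ref{lem:matrices} for all scales\;
initialize the structure of Lemma~\ref{lem:extract} on each matrix\;
mark the initial positions\;
\While{some marked position $i$ has not been processed}{
  \lIf{$T[i]=\$$}{\Return ``not a code''}
  mark every $j$ such that $T[i,j)$ is a plain word\;
  \lForEach{matrix having $i$ as a row}{mark the columns returned by $\Ext(i)$}
  \lIf{$i$ has a list of outer edges that has not been scanned}{mark its members}
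  declare $i$ processed\;
}
\Return ``code''\;
\end{algorithm}

This gives our main result:

\begin{theorem}\label{th:main}
Let $X$ be a set of nonempty words of total length $n$ over an ordered alphabet. We can decide deterministically in $\Ot(n^{4/3})$ time whether $X$ is a code. If it is not, within the same time we can output the indices of two distinct sequences of $O(n)$ words with the same concatenation.
\end{theorem}

\section{Conclusions and further developments}

We have shown that unique decipherability can be tested in $\Ot(n^{4/3})$ time, and that any test can be used to simulate NFAs. Under the combinatorial 4-Clique hypothesis, no combinatorial test has a smaller exponent, even on binary words. Several questions remain.

\begin{enumerate}
\item Can algebraic methods lower the exponent? If the exponent of matrix multiplication is $2$, then 4-cliques can be detected in $N^{3+o(1)}$ time \cite{EG}, and the second part of Corollary~\ref{cor:lower} is no obstacle to an almost linear test. We do not know how to obtain the first part with $c=1+o(1)$ even under that assumption.
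\item Our hard instances have $\Theta(n^{2/3})$ words, while for $k<n^{1/3}$ the bound $O(nk)$ is still better than ours. What is the complexity as a function of both $n$ and $k$?
\item Testing whether a code has finite deciphering delay amounts to looking for a reachable cycle in $\mathcal S(X)$. Can this be done within the same time bound?
\end{enumerate}

We have not tried to optimize the logarithmic factors or the working space. Lemma~\ref{lem:extract} makes no reference to strings, and it applies to searches in any graph whose adjacency matrix admits fast products.

\appendix

\section{Proofs of Section \ref{sec:dangling}}

\stmt{Lemma \ref{lem:SP}} The set $X$ is a code if and only if $\varepsilon$ is not reachable in $\mathcal S(X)$ from an initial vertex.

\prf
We claim that every reachable vertex $\alpha$ satisfies an identity
\[
y_1\cdots y_a\,\alpha=z_1\cdots z_b,\qquad a,b\ge1,\quad y_1\ne z_1,
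\]
in which all $y_h$ and $z_h$ are words. For an initial vertex this holds by definition. Along an inner edge $\alpha=x\beta$ we obtain $y_1\cdots y_a\,x\,\beta=z_1\cdots z_b$. Along an outer edge $\alpha\beta=x$ we obtain $z_1\cdots z_b\,\beta=y_1\cdots y_a\,x$. This proves the claim, and for $\alpha=\varepsilon$ it shows that $X$ is not a code.

Conversely, suppose that two distinct sequences of words have the same concatenation. After cancelling their common initial words, both are nonempty and they begin with different words. One of these two words is a proper prefix of the other, and their difference is an initial vertex. Now read the two sequences word by word, and let $\alpha$ be the string by which one is ahead. While $\alpha\ne\varepsilon$, the sequence that is behind has a next word $x$, which is comparable with $\alpha$. Reading $x$ follows an inner edge if $|x|\le|\alpha|$, and an outer edge otherwise. The sequences are finite, so the process reaches $\varepsilon$. \done

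\stmt{Corollary \ref{cor:positions}} The set $X$ is a code if and only if no position holding $\$$ is reachable in $\mathcal G(X)$ from an initial position.

\prf
The map $i\mapsto\alpha(i)$ sends the initial positions onto the initial vertices of $\mathcal S(X)$. It also sends the out-neighbors of $i$ onto the out-neighbors of $\alpha(i)$. Hence it sends the reachable positions onto the reachable vertices. Since $\alpha(i)=\varepsilon$ exactly when $T[i]=\$$, Lemma~\ref{lem:SP} applies. \done

\stmt{Lemma \ref{lem:outer}} In $O(n\log n)$ time we can find the initial positions, build a family of lists of total length $O(n)$, and assign at most one list to each position $i$, so that the outer edges leaving $i$ lead exactly to the members of its list.

\prf
Build the Aho--Corasick automaton of $X$, and follow each word $x_r$ down the trie. At the node reached after $h$ letters, for $0<h<|x_r|$, append $b_r+h$ to the list of that node. If the node is itself a word, declare $b_r+h$ initial. The lists have total length less than $n$.

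The outer edges leaving $i$ lead to the list of the node $\alpha(i)$ if this node exists, and otherwise there are none. Starting from the node $x_r$ and following failure links, we meet exactly the suffixes of $x_r$ that are nodes, in at most $|x_r|$ steps. The depth of each such node identifies the corresponding position inside $x_r$. All lists are thus assigned in $O(n)$ further time. \done

\section{Proofs of Section \ref{sec:lower}}

\stmt{Lemma \ref{lem:reduction}} The set $X(\mathcal A,w)$ is a code if and only if $\mathcal A$ rejects $w$.

\prf
We determine the reachable part of $\mathcal S(X(\mathcal A,w))$. If a string begins with a nonempty run of one filler followed by a non-filler, call this run together with that letter its \emph{head}. Two strings that have heads can be comparable only if their heads are equal. Every word except $S$ and $S'$ has a head, because $u,j\le q<M$. The head determines the word, with one exception: the words $J_{u,\sigma,v}$ with the same $u$ and $\sigma$ share a head. For the words $W_t$ we use here that $(i_t,j_t)$ determines $t$.

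For $0\le t\le L$ and $u\in Q$, put
\[
\rho(t,u)=\fA^{M-u}\mk{i_t}\,\fB^{j_t}.
\]
The only pairs of distinct comparable words are $S,S'$ and pairs $J_{u,\sigma,v},J_{u,\sigma,v'}$. Hence the initial vertices are $\rho(0,s)$ and possibly some strings $\fA^e$ with $1\le e<q$.

First we show that $\varepsilon$ is not reachable from $\fA^e$. The only words beginning with $\fA$ are the $U_{i,u}$, so every out-neighbor of $\fA^e$ has the form
\[
\beta=\fA^{M-u-e}\mk i\,\fB^{M}[u]\,\fC^{M}\mk i\,\fD^{u},\qquad u+e\le M.
\]
If $u+e=M$, then $\beta$ begins with $\mk i$, and no word does. Otherwise the only word with the head of $\beta$ is $U_{i,u+e}$. This word has the letter $[u+e]$ where $\beta$ has $[u]$, so the two are not comparable. In both cases $\beta$ is nonempty and has no outgoing edge.

Next we follow the edges from $\rho(t,u)$. The only word with the head of $\rho(t,u)$ is $U_{i_t,u}$, and it gives an outer edge to
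\[
\fB^{M-j_t}[u]\,\fC^{M}\mk{i_t}\,\fD^{u}.
\]
The only word with this head is $V_{j_t,u}$, and it gives an inner edge to
\[
\fC^{M-j_t}\mk{i_t}\,\fD^{u}.
\]
The only word with this head is $W_t$, and it gives an outer edge. There are two cases.
\begin{enumerate}
\item If $t<L$, the edge leads to $\fD^{M-u}w_t\,\fA^{M}\mk{i_{t+1}}\,\fB^{j_{t+1}}$. The words with this head are the $J_{u,w_t,v}$ with $(u,w_t,v)\in E$. Each gives an inner edge to $\rho(t+1,v)$.
\item If $t=L$, the edge leads to $\fD^{M-u}\triangleleft$. If $u\in F$, the word $H_u$ gives an edge from there to $\varepsilon$. Otherwise no edge leaves this vertex.
\end{enumerate}
It follows that the paths from $\rho(0,s)$ to $\varepsilon$ correspond to the accepting runs of $\mathcal A$ on $w$. Lemma~\ref{lem:SP} completes the proof. \done

\stmt{Theorem \ref{th:reduction}} Let $\mathcal A$ be an NFA with $q$ states and $m$ transitions, let $w$ be a string, and put $h=|w|+m+q^2$. In $O(h(q+\log h))$ time we can construct a set of $O(h)$ binary words, each of length $O(q+\log h)$, which is a code if and only if $\mathcal A$ rejects $w$.

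\prf
Definition~\ref{def:reduction} lists at most $L+q$ words $U$, $q^2$ words $V$, $L+1$ words $W$, $m$ words $J$, and at most $q+2$ others. This makes $O(h)$ words. Each has $O(q)$ fillers and at most three other letters, so $O(h)$ distinct letters occur. We number them, by sorting, in $O(h\log h)$ time.

Encode the fillers as $000,001,010,011$. Encode every other letter as $1$ followed by its number, written with a fixed number $O(\log h)$ of bits. No letter's encoding is a prefix of another's, so the resulting morphism $\varphi$ is injective on strings. Two sequences of words therefore have the same concatenation if and only if their images do. Hence $\varphi(X(\mathcal A,w))$ is a code if and only if $X(\mathcal A,w)$ is, and Lemma~\ref{lem:reduction} applies. The encoded words are written in time proportional to their total length. \done

\stmt{Corollary \ref{cor:lower}} Suppose that, for some $c\ge1$, sets of binary words can be tested for unique decipherability in $O(n^c)$ time. Then:
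\begin{enumerate}
\item acceptance of a string of length $O(q^2)$ by an NFA with $q$ states and $O(q^2)$ transitions can be decided in $O(q^{3c})$ time;
\item a 4-clique in a graph with $N$ vertices can be detected in $O(N^{3c})$ time.
\end{enumerate}
In particular, under the combinatorial 4-Clique hypothesis, a combinatorial test has $c\ge4/3$.

\prf
\begin{enumerate}
\item Here $h=O(q^2)$, so Theorem~\ref{th:reduction} produces an instance of total length $O(q^3)$ in $O(q^3)$ time.
\item Let $G$ be a simple graph. Take as letters its vertices and two symbols $\#$ and $\&$. Let $w$ be the concatenation of the blocks $\#\,u\,v\,\&\,u\,v$ over all edges $\{u,v\}$. The NFA has an initial state $s$ and a final state $f$, both with a loop on every letter, and a state $(a,r)$ for each vertex $a$ and each $0\le r\le4$. For each vertex $a$ it has a transition from $s$ to $(a,0)$ on $\#$. For each ordered pair $(a,z)$ of adjacent vertices it has the transitions
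\[
(a,0)\xrightarrow{z}(a,1),\quad(a,1)\xrightarrow{z}(a,2),\quad(a,2)\xrightarrow{\&}(z,3),\quad(a,3)\xrightarrow{z}(a,4),\quad(a,4)\xrightarrow{z}f.
\]
An accepting run goes from $s$ to $f$ while reading exactly one block. This is possible on the block of $\{u,v\}$ if and only if there are two adjacent vertices that are both adjacent to $u$ and to $v$. As $G$ has no loops, the four vertices are then distinct. So the NFA accepts $w$ if and only if $G$ has a 4-clique. It has $5N+2$ states and $O(N^2)$ transitions, and $|w|=O(N^2)$. The first part applies.
\end{enumerate}
The reductions only write down strings. A combinatorial test with $c<4/3$ would thus give a combinatorial algorithm for 4-Clique with exponent $3c<4$. \done

\section{Proofs of Section \ref{sec:upper}}

\stmt{Lemma \ref{lem:plain}} The plain words have $O(n\tau\log n)$ occurrences in $T$, and these can be listed in $O(n\tau\log n)$ time.

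\prf
Words of scale at most $\tau$ have length less than $2\tau$. At most one word of each length starts at a given position, so these words have at most $2\tau|T|\le4n\tau$ occurrences.

Now fix a scale $\ell>\tau$, and let $x$ be a plain word of this scale. Two occurrences of $x$ start at least $\per(x)$ positions apart: if they overlap their distance is a period, and otherwise it is at least $|x|$. The first $\per(x)$ positions of the occurrences thus form disjoint intervals of $T$. Since $\per(x)>\tau^2/(4\ell)$, there are at most $|T|/\per(x)\le8n\ell/\tau^2$ occurrences. There are at most $n/\ell$ words of scale $\ell$, so this scale contributes at most $8n^2/\tau^2\le8n\tau$ occurrences. There are $O(\log n)$ scales.

The Aho--Corasick automaton of the plain words lists the occurrences, and we distribute them by starting position. \done

\stmt{Lemma \ref{lem:matrices}} Let $\ell$ be the scale of some periodic word. In $\Ot(n\tau)$ time we can build representations of $O(n/\ell)$ matrices with entries in $\{0,1\}$, whose rows and columns are indexed by intervals of at most $3\ell$ integers, such that:
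\begin{enumerate}
\item the row intervals are pairwise disjoint;
\item some matrix has a $1$ in row $i$ and column $j$ if and only if $T[i,j)$ is a periodic word of scale $\ell$;
\item each entry can be read in constant time, together with the corresponding word if the entry is $1$;
\item for every prime $\pi\le6\ell$, each matrix can be multiplied by a column vector over $\mathbb F_\pi$ in $\Ot(\tau^2)$ time.
\end{enumerate}

\prf
Let $X_\ell$ be the set of periodic words of scale $\ell$, and put $p_0=\tau^2/(4\ell)$. By (\ref{eq:scale}), $\ell$ is even and $p_0<\ell/4$. Divide the positions of $T$ into $O(n/\ell)$ blocks $[a,a+\ell/2)$, where $a$ is a multiple of $\ell/2$. We build at most one matrix for each block.

Suppose that $T[i,j)\in X_\ell$, with $i$ in the block starting at $a$. Then $a+\ell\le j<a+3\ell$, so the occurrence contains the \emph{core} $C=T[a+\ell/2,\,a+\ell)$. Let $p=\per(C)$ and $p'=\per(T[i,j))\le p_0$. As $p'$ is a period of $C$, we have $p\le p'$ and $p+p'\le|C|$. By the theorem of Fine and Wilf and the minimality of $p$, we get that $p$ divides $p'$. Every letter of the occurrence equals a letter of the core at a position congruent to its own modulo $p'$, hence also modulo $p$. Therefore $T[i,j)$ has period $p$.

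We may thus discard a block if its core does not fit in $T$, or if $p=\per(C)>p_0$. For any other block, let $\alpha\ge a$ be the least integer such that $T[\alpha,a+\ell)$ has period $p$. Let $\beta\le\min(|T|,a+3\ell)$ be the great integer, that is, the maximum one, such that $T[a+\ell/2,\beta)$ has period $p$. These two factors share the core, whose length is at least $p$, so $T[\alpha,\beta)$ has period $p$. We have shown that every occurrence $T[i,j)\in X_\ell$ starting in the block satisfies $\alpha\le i<j\le\beta$.

Define $A$ to have rows $\alpha\le i<a+\ell/2$ and columns $\alpha<j\le\beta$, with $A_{ij}=1$ exactly when $i<j$ and $T[i,j)\in X_\ell$. Properties 1 and 2 follow.

For $0\le r<p$ and $1\le h\le3\ell$, set $g_r(h)=1$ if $\alpha+r+h\le\beta$ and $T[\alpha+r,\alpha+r+h)\in X_\ell$, and set $g_r(h)=0$ otherwise. With each $1$ we store the index of the word. Let $i$ be a row, $r=(i-\alpha)\bmod p$, and $j>i$ a column. Then $\alpha+r\le i$, and periodicity gives $T[i,j)=T[\alpha+r,\,\alpha+r+j-i)$. Hence
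\[
A_{ij}=g_r(j-i).
\]
The arrays $g_r$ are our representation of $A$, and property 3 holds.

For a vector $z$, extended by zeros outside the columns, we have
\[
(Az)_i=\sum_{h=1}^{3\ell}g_r(h)\,z_{i+h},\qquad r=(i-\alpha)\bmod p.
\]
For a fixed $r$, all these sums are coefficients of one product of two polynomials of degree $O(\ell)$. So $Az$ is computed in $\Ot(p\ell)$ time. Since $p\ell\le\tau^2/4$, property 4 holds.

It remains to bound the construction time. The periods of all words are found in $O(n)$ time by the usual border computation. For one block, $p$, $\alpha$ and $\beta$ are found in $O(\ell)$ time. Each array $g_r$ is filled by one walk in the trie of $X$, in $O(\ell\log n)$ time. A block therefore costs $\Ot(\tau^2)$, and all blocks together cost $\Ot(n\tau^2/\ell)$, which is $\Ot(n\tau)$ because $\ell>\tau$. \done

\stmt{Lemma \ref{lem:sketch}} Let $Y$ be a set of columns.
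\begin{enumerate}
\item Given $Y$, its $c$-sketch can be computed in $\Ot(|Y|+c)$ time.
\item If $|Y|\le c$, then $Y$ can be computed from its $c$-sketch in $\Ot(c)$ time.
\end{enumerate}

\prf
\begin{enumerate}
\item For each of the $D+1$ values of $b$ we have
\[
\sum_{r\ge0}\mu_{b,r}(Y)\,\xi^r=\sum_{j\in Y}\frac1{1-\lambda_b(j)\,\xi}.
\]
Add the fractions along a balanced binary tree, in $\Ot(|Y|)$ time. The denominator of the sum has constant term $1$. Invert it modulo $\xi^{2c}$ and multiply by the numerator, in $\Ot(c)$ time.
\item We compute the sets $\Lambda_b=\{\lambda_b(j)\mid j\in Y\}$ for $b=D,D-1,\dots,0$. For $b=D$ the only candidate label is $1$. For $b<D$, the candidates are the integers $2\lambda-1$ and $2\lambda$ with $\lambda\in\Lambda_{b+1}$, omitting those greater than $d$. They include all of $\Lambda_b$, and there are at most $2|Y|\le2c$ of them. They lie in $\{1,\dots,d\}$, so they are distinct and nonzero in $\mathbb F_\pi$.

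For a candidate $\lambda$, let $\nu_\lambda$ be the number of columns of $Y$ with $b$-label $\lambda$. Then
\[
\sum_\lambda\nu_\lambda\lambda^r=\mu_{b,r}(Y)\qquad(0\le r<2c).
\]
Taking the first equations, as many as there are candidates, we obtain a transposed Vandermonde system. Its solution gives every $\nu_\lambda$ modulo $\pi$ in $\Ot(c)$ time. Since $0\le\nu_\lambda\le d<\pi$, the set $\Lambda_b$ consists exactly of the candidates with a nonzero residue. Finally, $Y=\{\lambda-1\mid\lambda\in\Lambda_0\}$. \done
\end{enumerate}

\stmt{Lemma \ref{lem:extract}} Let $\tau\le d\le\tau^2$. Suppose that each entry of $A$ can be read in constant time, and that $A$ can be multiplied by a column vector over $\mathbb F_\pi$ in $\Ot(\tau^2)$ time. Then any sequence of at most $d$ operations $\Ext$ can be executed on-line in $\Ot(d\tau)$ total time, including initialization.

\prf
We store $Z$ as a bit array. Between operations, every table $c$ satisfies the following invariant: $Z_c$ is the disjoint union of $Z$ and $R_c$, and $|R_c|<c\tau$.

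In Line~\ref{ln:count} of Algorithm~\ref{alg:extract}, the first term is read from the value $\mu_{0,0}$ stored in table $1$, and the second is found by scanning $R_1$. By the invariant, $y=|N(i)\cap Z|$. If $1\le y\le c_{\max}$, the chosen table $c$ exists, and by additivity the difference of the two sketches is the $c$-sketch of $N(i)\cap Z$. This set has $y\le c$ elements, so Lemma~\ref{lem:sketch} recovers it. In the other cases the answer is clearly correct. The final updates restore the invariant.

We first bound the time spent outside the building of tables. Line~\ref{ln:count} takes $O(\tau)$ time. If $y>c_{\max}\ge d/\tau$, the scan takes $O(d)=O(y\tau)$ time. If $1\le y\le c_{\max}$, then $c<2y$. Scanning $R_c$, computing a sketch and decoding then take $\Ot(c\tau)=\Ot(y\tau)$ time. Updating the $O(\log d)$ lists takes $\Ot(y)$ time. An operation thus costs $\Ot((1+y)\tau)$. No column is deleted twice, so the values $y$ sum to at most $d$, and the total is $\Ot(d\tau)$.

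We now turn to the tables. For fixed $b$ and $r$, let $z_j=\lambda_b(j)^r$ if $j\in Z$, and $z_j=0$ otherwise. Then $(Az)_i=\mu_{b,r}(N(i)\cap Z)$ for every row $i$. The vector $z$ is written in $\Ot(d)$ time, and $d\le\tau^2$. Table $c$ is therefore built with $2c(D+1)$ products, in $\Ot(c\tau^2)$ time. It is built once at the start, and after that only when at least $c\tau$ more columns have been deleted. Its total cost is
\[
\Bigl(1+\frac d{c\tau}\Bigr)\cdot\Ot(c\tau^2)=\Ot(c\tau^2+d\tau)=\Ot(d\tau),
\]
because $c\le c_{\max}<2d/\tau$. There are $O(\log d)$ tables. \done

\stmt{Theorem \ref{th:main}} Let $X$ be a set of nonempty words of total length $n$ over an ordered alphabet. We can decide deterministically in $\Ot(n^{4/3})$ time whether $X$ is a code. If it is not, within the same time we can output the indices of two distinct sequences of $O(n)$ words with the same concatenation.

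\prf
We run Algorithm~\ref{alg:test}, keeping the marked but unprocessed positions on a stack. For the matrices of scale $\ell$ we take $d=3\ell$, so that $\tau\le d\le\tau^2$ by (\ref{eq:scale}). A prime $\pi$ with $3\ell<\pi\le6\ell$ exists by Bertrand's postulate, and a sieve finds it in $\Ot(\ell)$ time.

A position is marked only if it is initial or is an out-neighbor of a marked position. So every marked position is reachable. Conversely, we claim that once $i$ has been processed, every out-neighbor $j$ of $i$ is marked. There are three cases.
\begin{enumerate}
\item If $(i,j)$ is an outer edge, then $j$ is in the list of $i$, which was scanned at that time or earlier.
\item If $T[i,j)$ is a plain word, then $j$ is marked explicitly.
\item If $T[i,j)$ is a periodic word, then $j\in N(i)$ in one of the matrices. After $\Ext(i)$, the column $j$ is no longer in the set $Z$ of that matrix. It was therefore returned, and marked, by this operation or by an earlier one.
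\end{enumerate}
So if the loop ends without meeting $\$$, all reachable positions have been processed and none holds $\$$. By Corollary~\ref{cor:positions}, the answer is correct in both cases.

The lists and matrices are built in $\Ot(n\tau)$ time, by Lemmas~\ref{lem:outer}, \ref{lem:plain} and~\ref{lem:matrices}. Each position is processed at most once, so each list is scanned at most once, and each row of each matrix is the argument of at most one operation. A position is a row of at most one matrix per scale, which is located from the index of its block. By Lemma~\ref{lem:extract}, a matrix of scale $\ell$ costs $\Ot(\ell\tau)$ in total. There are $O(n/\ell)$ such matrices and $O(\log n)$ scales. The running time is $\Ot(n\tau)=\Ot(n^{4/3})$.

Finally, when a position is first marked we record the edge used and its word, or the two words that make the position initial. If a position holding $\$$ is reached, these records give a path with fewer than $2n$ edges. The first part of the proof of Lemma~\ref{lem:SP} turns the path into two distinct factorizations, adding one word for each edge. \done

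\end{document}
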